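\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\Ze{\Z_{\rm e}}
\def\Zo{\Z_{\rm o}}
\def\Ee{E_{\rm e}}
\def\bP{{\bf P}}
\def\bK{{\bf K}}
\def\sP{{\sf P}}
\def\1{{\bf 1}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\cA{{\cal A}}
\def\cS{{\cal S}}
\def\fF{\mathfrak{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{\bf Determinantal Structure and Equilibria of\\
Noncolliding Random Walks Started from\\ Arbitrary Configurations}
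\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncolliding random walk is known to be determinantal for every finite initial configuration and for infinite equidistant ones. We extend this to every configuration. All limits of finite systems are described by the limiting configuration and one parameter in $[-\infty,\infty]$. On this compact state space the system is a Feller chain, and it is determinantal from every state, with an explicit kernel. We then determine its long-time behavior. Every stationary measure, translation invariant or not, is a mixture of discrete sine processes and frozen states. The domain of attraction of each sine process is found exactly. In particular, the symmetric walk relaxes to equilibrium if and only if its initial configuration has an asymptotic density.
\end{abstract}

\section{Introduction}

Let $\Ze=2\Z$ and $\Zo=1+2\Z$, and let $p(t,y|x)$ be the transition probability of the simple symmetric random walk (RW). Put $h({\bf u})=\prod_{j<k}(u_k-u_j)$. For $\kappa\in\R$, consider $N$ particles which start from distinct even sites and move from ${\bf u}$ to ${\bf u}+{\bf e}$, ${\bf e}\in\{-1,1\}^N$, with probability
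\begin{equation}
\frac{e^{\kappa(e_1+\dots+e_N)}}{(2\cosh\kappa)^N}\,\frac{h({\bf u}+{\bf e})}{h({\bf u})}.
\label{eq:step}
\end{equation}
This is the {\it noncolliding RW with drift} $\kappa$. It describes independent walks conditioned never to meet \cite{KOR}, and we call it {\it symmetric} if $\kappa=0$. Write $\Xi(t)$ for the set of occupied sites at time $t$. The process is {\it determinantal} with kernel $\K$ if
$$
\P[x_j\in\Xi(t_j),\ 1\le j\le n]=\det_{1\le j,k\le n}[\K(t_j,x_j;t_k,x_k)]
$$
for distinct points $(t_j,x_j)$ with $t_j\ge1$ and $t_j+x_j\in\Ze$.

Katori \cite{Kat} proved that the symmetric walk is determinantal for every finite initial configuration. He also constructed the infinite system started from $2a\Z$, $a\in\{2,3,\dots\}$, and showed that it relaxes to a discrete sine process. Esaki \cite{Esa} obtained the continuous-time counterparts. Gorin and Petrov \cite{GP} gave a double contour integral kernel for finite systems with any drift. They proved that sine statistics appear at times $1\ll T\ll N$, if the initial configuration satisfies local density bounds and a balance condition.

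Other infinite systems have been studied as well. Borodin and Gorin \cite{BG} constructed a Feller process of infinitely many walks whose speeds form a geometric progression. For Dyson's Brownian motion model, Katori and Tanemura \cite{KT} constructed infinite determinantal systems by means of entire functions. Assiotis and Li \cite{AL} extended this to a space of initial data with extra parameters at infinity. They proved the Markov property for explicit classes, and relaxation for symmetric configurations with power-law counting function. As far as we know, the infinite version of (\ref{eq:step}) has been constructed only for special initial configurations, and its stationary measures have not been determined.

In the present paper no condition is imposed on the initial configuration $\xi\subset\Ze$. As in \cite{AL}, distant particles leave a trace in the limit; on the lattice it is a single number. We call a pair $\sigma=(\xi,\theta)$ with $\theta\in[-\infty,\infty]$ a {\it state}. For $\theta\in\R$ its drift is
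\begin{equation}
\kappa(\sigma)=\theta+\lim_{L\to\infty}\sum_{u\in\xi,\,|u|\le L}\gamma(u),
\qquad \gamma(u)=\frac{u}{1+u^2},
\label{eq:drift}
\end{equation}
whenever the limit exists in $\R$. Whether or not it does, we can define, for $u\in\xi$,
\begin{equation}
\Phi^u_\sigma(z)=e^{(\theta+\gamma(u))(z-u)}\prod_{v\in\xi\setminus\{u\}}\frac{z-v}{u-v}\,e^{\gamma(v)(z-u)} .
\label{eq:Phi}
\end{equation}
Let $g_t(z)=\Gamma(\frac{t+z}2)\Gamma(\frac{t-z}2)$ and
\begin{align}
\cM^u_\sigma(t,y)&=\frac{2^{t-1}}{(t-1)!}\int_{y-i\infty}^{y+i\infty}\frac{dz}{2\pi i}\,g_t(z-y)\,\Phi^u_\sigma(z),
\label{eq:M}\\
\K_\sigma(s,x;t,y)&=\sum_{u\in\xi}p(s,x|u)\,\cM^u_\sigma(t,y)-\1(s>t)\,p(s-t,x|y).
\label{eq:K}
\end{align}
We show that the finite systems extend to a Feller chain on all states, whose laws are exactly the limits of finite symmetric walks. For $\theta=\pm\infty$ the motion is a rigid translation. Otherwise the process is determinantal with kernel (\ref{eq:K}), where (\ref{eq:M}) is read as a sum of residues if only finitely many sites are empty (Theorem \ref{thm:main}).

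For $0<\rho<1/2$ and $\kappa\in\R$, let $\bP_{\rho,\kappa}$ be the determinantal process with kernel
\begin{equation}
\bK_{\rho,\kappa}(s,x;t,y)=\int_{-\rho}^{\rho}\frac{e^{(\kappa+i\pi v)(y-x)}}{[\cosh(\kappa+i\pi v)]^{t-s}}\,dv-\1(s>t)\,p(s-t,x|y).
\label{eq:sine}
\end{equation}
It is the extended discrete sine process of \cite{OR}, and $\bP_{1/2a,0}$ is the equilibrium of \cite{Kat}. We say that $\xi$ has {\it density} $\rho$ if both $|\xi\cap[0,L]|/L$ and $|\xi\cap[-L,0]|/L$ tend to $\rho$. We prove that the process relaxes to $\bP_{\rho,\kappa}$ if and only if $\xi$ has density $\rho$ and $\kappa(\sigma)=\kappa$ (Theorem \ref{thm:relax}). For $\kappa(\sigma)=0$, the existence of a density in $[0,1/2]$ is equivalent to convergence of the one-time laws (Theorem \ref{thm:sym}). Finally, the sine processes and the frozen states generate all stationary measures, and the system is close to one of them at most times, uniformly in the initial state (Theorem \ref{thm:stat}). In contrast with Sheffield's classification of Gibbs measures \cite{She}, invariance under spatial translations is not assumed.

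The asymptotic analysis uses crossing contours, as in \cite{OR,GP}. Since nothing is assumed on $\xi$, the critical point may approach the real axis or infinity. We treat all cases together through a factorization of Berkson--Porta type \cite{BP}, which yields explicit contours depending on the configuration only through one point.

Section 2 treats finite systems, and Section 3 constructs the infinite one. The kernel is analyzed in Section 4. Relaxation and stationary measures are the subject of Section 5.

\section{Preliminaries}

\subsection{States and moves}

A configuration is a subset of $\Ze$ or of $\Zo$. The empty sites of that sublattice are its {\it holes}, and it is {\it full} if there are none. A {\it block} is a maximal run of occupied sites. The state spaces $E_\sharp=\{0,1\}^{\Z_\sharp}\times[-\infty,\infty]$, $\sharp={\rm e},{\rm o}$, are compact. What we prove for $\Ee$ in Sections 2 and 3 holds equally for $E_{\rm o}$.

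A state is {\it finite} if $\xi$ is finite and $\theta\in\R$. It then evolves by (\ref{eq:step}) with $\kappa=\kappa(\sigma)$. Finite states with $\kappa(\sigma)=0$ are dense. Indeed, by adding particles outside $[-L,L]$ to $\xi\cap[-L,L]$, we can bring $\sum\gamma(u)$ within $1/L$ of any real number.

A {\it move} is a map $e:\xi\to\{-1,1\}$ such that $u\mapsto u'=u+e(u)$ is injective. It produces the state $(\xi',\theta')$, where $\xi'=\{u':u\in\xi\}$ and
\begin{equation}
\theta'=\theta+\sum_{u\in\xi}[\gamma(u)-\gamma(u')].
\label{eq:update}
\end{equation}
The sum equals $\sum_{\xi\cap[-L,L]}\gamma-\sum_{\xi'\cap[-L,L]}\gamma+O(1/L)$ uniformly. Hence it is a continuous function on the compact set of pairs $(\xi,\xi')$ related by a move, and $\kappa(\sigma)$ is conserved when it exists. If $\xi$ has a hole, then $e(u)$ is determined by counting the points of $\xi$ and $\xi'$ between $u$ and that hole.

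Let $\HH$ be the upper half-plane. For $\theta\in\R$ put
\begin{equation}
m_\sigma(z)=\theta+\sum_{u\in\xi}\Big(\frac1{z-u}+\gamma(u)\Big);
\qquad\text{then}\quad |m_\sigma'(z)|\le\frac{C}{\Im z}\quad(\Im z\ge1).
\label{eq:m}
\end{equation}
The series in (\ref{eq:m}) and the product in (\ref{eq:Phi}) converge uniformly in $\xi$, so both functions are continuous in $\sigma$.

\subsection{Martingales and finite systems}

Formula (\ref{eq:M}) says that $\cM^u_\sigma(t,y)=\int_\R\widetilde p(t,v)\Phi_\sigma^u(y+iv)\,dv$, where
$$
\widetilde p(t,v)=\frac{2^{t-2}g_t(iv)}{\pi(t-1)!},\qquad \int_\R\widetilde p(t,v)e^{i\alpha v}dv=(\cosh\alpha)^{-t}
$$
is the generalized hyperbolic secant density \cite{HH}. We set $\cM^u_\sigma(0,\cdot)=\Phi^u_\sigma$. The determinantal property of finite systems is known \cite{Kat,GP}; we recall the argument in the form we need.

\begin{lem}\label{lem:finite}
For a finite state the process is determinantal with kernel (\ref{eq:K}). For $|x-y|=1$, the probability of a jump from $(t,x)$ to $(t+1,y)$ is $\frac12\K_\sigma(t,x;t+1,y)$.
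\end{lem}
\begin{proof}
Here $\Phi^u_\sigma(z)$ is $e^{\kappa(z-u)}$ times a Lagrange interpolation polynomial. Averaging against $\widetilde p$ sends $e^{\alpha y}$ to $e^{\alpha y}(\cosh\alpha)^{-t}$. Differentiating in $\alpha$ at $\kappa$, we see that $\cM^u_\sigma(t,y)$ is the mean of $\cM^u_\sigma(t+1,y\pm1)$. We also see that $y^ke^{\kappa y}$ is sent to $(\cosh\kappa)^{-t}e^{\kappa y}$ times a monic polynomial of degree $k$. Therefore
$$
B_{uv}\equiv\sum_yp(T,y|u)\cM^v_\sigma(T,y)=\delta_{uv},\qquad
\det[\cM^{u_k}_\sigma(T,x_j)]=\frac{e^{\kappa\sum_j(x_j-u_j)}h({\bf x})}{(\cosh\kappa)^{NT}h({\bf u})}.
$$
By (\ref{eq:step}), a path has probability
$$
\prod_{t=0}^{T-1}\det[p(1,x_k(t+1)|x_j(t))]\cdot\det[\cM^{u_k}_\sigma(T,x_j(T))].
$$
By the Eynard--Mehta theorem \cite{EM,BR}, such a measure is determinantal with kernel $\sum_{u,v}p(s,x|u)(B^{-1})_{vu}\cM^v_\sigma(t,y)-\1(s>t)p(s-t,x|y)$, which is (\ref{eq:K}). Now multiply the weight of the given jump by $1+\varepsilon$. By the Cauchy--Binet formula the total mass becomes
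$\det[\delta_{uv}+\frac\varepsilon2p(t,x|u)\cM^v_\sigma(t+1,y)]=1+\frac\varepsilon2\K_\sigma(t,x;t+1,y)$.
\end{proof}

\begin{lem}\label{lem:dom}
If $\xi$ has at least $k$ holes in $[-L,L]$ and $|\theta|,|u|,|y|\le L$, then
$$
\widetilde p(t,v)\,|\Phi^u_\sigma(y+iv)|\le C_{t,k,L}(1+|v|)^{t-k-2},\qquad t\ge1,\ v\in\R.
$$
\end{lem}
\begin{proof}
On $|\Im z|\le1$, $\Re z=y$, the function $\Phi^u_\sigma$ is uniformly bounded. For $|v|\ge1$,
$$
|\Phi^u_\sigma(y+iv)|=|\Phi^u_\sigma(y+i)|\prod_{w\in\xi\setminus\{u\}}\frac{|y+iv-w|}{|y+i-w|}.
$$
All factors are at least $1$. By the product formula for the sine, their product over all $w\in\Ze$ is at most $Ce^{\pi|v|/2}$. At least $k+1$ factors of size $\ge c|v|$ are missing. Stirling's formula gives $\widetilde p(t,v)\le C|v|^{t-1}e^{-\pi|v|/2}$.
\end{proof}

\subsection{Free particles}

A particle $u$ is {\it free} in a move if one of $u\pm1$ is not in $\xi'$. Reversing $e(u)$ then gives another move. For a finite state, the probability of the version with $e(u)=1$, divided by that of the version with $e(u)=-1$, is
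\begin{equation}
Y(u)=e^{2\theta+2\gamma(u)}\prod_{v\in\xi\setminus\{u\}}e^{2\gamma(v)}\,\frac{u+1-v'}{u-1-v'}.
\label{eq:Y}
\end{equation}
The product converges uniformly over all configurations and moves. So $Y(u)$ is defined for all $\xi$, and $|\log Y(u)-2\theta|\le C_u$.

\begin{lem}\label{lem:block}
Let $\sigma$ be finite, $u\in\xi$, and $Y_0>1$.

{\rm(i)} If $Y(u)\ge Y_0$ whenever $u$ is free, then $\P[e(u)=-1]\le1/Y_0$. The mirror statement holds if $Y(u)\le1/Y_0$.

{\rm(ii)} If $\xi$ has no hole within distance $\ell$ of $u$, then $\P[u+1\notin\xi']\le C\ell^{-1/2}$.
\end{lem}
\begin{proof}
Condition on the move outside the block $\{\alpha,\dots,\beta\}$ containing $u$. The block leaves exactly one of the odd sites $k\in[\alpha-1,\beta+1]$ empty. Its particles to the left of $k$ jump left, and the others jump right. Let $w(k)$ be the conditional law of $k$, and let $H$ be the set of the other holes of $\xi'$, which does not depend on $k$. The symmetric product of $(v+1-x)/(v-1-x)$ over all odd $x\ne v\pm1$ equals $1$. Hence, for $v$ in the block,
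$$
\frac{w(v-1)}{w(v+1)}=Y(v)=e^{2\kappa}\lim_{L\to\infty}\prod_{x\in H,\,|x|\le L}\frac{v-1-x}{v+1-x}.
$$
Every factor increases with $v$. In case (i) it follows that $w(k+2)\le w(k)/Y_0$ for $k\ge u-1$, and summation gives the claim. In case (ii), $0\le\log Y(v+2)-\log Y(v)\le C/\ell$ for $|v-u|\le\ell/2$. So for one choice of sign, $w(u+1\pm2j)\ge e^{-Cj^2/\ell}w(u+1)$ for $0\le j\le\ell/8$. Sum over $j$.
\end{proof}

\section{Determinantal Properties}

\subsection{Markov chain on all states}

\begin{prop}\label{prop:feller}
The transition probability of finite states extends uniquely to a weakly continuous kernel $\sP$ from $\Ee$ to $E_{\rm o}$, and from $E_{\rm o}$ to $\Ee$. The new state is obtained by a move. If $\theta=\pm\infty$, then $\xi'=\xi\pm1$. If $\xi$ is full, so is $\xi'$.
\end{prop}
\begin{proof}
Let finite states $\sigma_n$ tend to $\sigma$. If $\theta=\pm\infty$, Lemma \ref{lem:block}(i) shows that $\xi_n'\to\xi\pm1$ in probability. If $\xi$ is full, Lemma \ref{lem:block}(ii) shows that $\xi'_n$ tends to the full configuration. In the remaining case, Lemma \ref{lem:dom} with $t=k=1$ and dominated convergence give $\K_{\sigma_n}(1,x;1,y)\to\K_\sigma(1,x;1,y)$. Thus $\xi'_n$ always converges in law, to a limit depending only on $\sigma$. By continuity of (\ref{eq:update}), so does $(\xi'_n,\theta'_n)$. Since finite states are dense, the limit is continuous in $\sigma$.
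\end{proof}

Write $\sigma(t)=(\Xi(t),\theta(t))$ for this chain and $\P_\sigma$ for the law of $\Xi(\cdot)$. Let $\fF_0$ be the set of {\it frozen} states, those for which $\theta=\pm\infty$ or $\xi$ is empty or full. Let $\fF\supset\fF_0$ consist of $\fF_0$ and the states for which almost surely no particle is free in the first move. Put
$$
A_u^\pm=\{u\in\xi,\ e(u)=\pm1,\ u\mp1\notin\xi'\}.
$$

\begin{lem}\label{lem:frozen}
{\rm(i)} If $\sigma\notin\fF$, then for some $u$ both $A_u^+$ and $A_u^-$ have positive probability, and $\theta$ is determined by $\xi$ and the law of $\xi'$.

{\rm(ii)} A state is in $\fF\setminus\fF_0$ if and only if its holes form a finite nonempty interval and $\kappa(\sigma)=0$. From such a state each step removes one hole, until the configuration is full.
\end{lem}
\begin{proof}
(i) For finite states $\P_\sigma[A_u^+]=\E_\sigma[Y(u);A_u^-]$. Both sides are continuous at states with $\theta\in\R$ and a hole, so the identity holds there too. Since $e^{-2\theta}Y(u)$ is positive and does not depend on $\theta$, (i) follows.

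(ii) Let $\theta\in\R$, with $\xi$ neither empty nor full. A finite block always contains a free particle. So $\sigma\in\fF$ if and only if all blocks are infinite, a block $\{\alpha,\alpha+2,\dots\}$ moves entirely to the left, and a block $\{\dots,\beta-2,\beta\}$ moves entirely to the right. Approximate $\sigma$ by $(\xi\cap[-n,n],\theta)$, with $n$ even and drift $\kappa_n$.

If $\xi=\{\alpha,\alpha+2,\dots\}$, then (\ref{eq:Y}) telescopes to $Y(u)=e^{2\kappa_n}(u-\alpha+2)/(n-u+2)$, and $e^{2\kappa_n}/n$ has a positive limit. So $Y(u)\ge2$ for some $u$ and all large $n$. By Lemma \ref{lem:block}(i), $\sigma\notin\fF$. The other half-line is symmetric.

If there are two infinite blocks, the left one fills all but one of the odd sites in $[-n-1,\beta+1]$. For $u\ge\alpha$ this gives
$$
\frac{u-\alpha+2}{u-\beta}\le e^{-2\kappa_n}\,\frac{n-u+2}{n+u+2}\,Y(u)\le\frac{u-\alpha+2}{u-\beta-2}\le1 .
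$$
If $\kappa(\sigma)>0$, the lower bound and Lemma \ref{lem:block}(i) give $\sigma\notin\fF$. The case $\kappa(\sigma)<0$ is symmetric. If $\kappa(\sigma)=0$, the upper bound shows that $\P_\sigma[k\notin\xi']$ is nondecreasing in $k\ge\alpha-1$. These probabilities have sum at most $1$, so they vanish. The left block is treated in the same way. The new holes again form an interval, and the drift is conserved.
\end{proof}

\subsection{Determinantal process}

Suppose that $\theta\in\R$ and that the set $H$ of holes is finite. Then $\kappa=\kappa(\sigma)$ exists, and $\Phi^u_\sigma(z)$ is a constant multiple of $e^{\kappa z}\sin(\pi z/2)/\prod_{w\in H\cup\{u\}}(z-w)$. The integral (\ref{eq:M}) may diverge, and we define instead
\begin{equation}
\cM^u_\sigma(t,y)=\mp\frac{2^{t-1}}{(t-1)!}\sum_{w\in H\cup\{u\},\ \pm(w-y)\ge t}\ \Res_{z=w}\,g_t(z-y)\Phi^u_\sigma(z),
\label{eq:res}
\end{equation}
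with the upper signs for $\kappa\le0$ and the lower signs for $\kappa>0$.

\begin{thm}\label{thm:main}
{\rm(i)} The chain $\sigma(t)$ is Feller and $\sigma\mapsto\P_\sigma$ is continuous. The laws $\P_\sigma$, $\sigma\in\Ee$, are exactly the weak limits of finite symmetric noncolliding RWs.

{\rm(ii)} For every $\xi\subset\Ze$ and $\theta\in\R$, the process $\P_{(\xi,\theta)}$ is determinantal with kernel (\ref{eq:K}). Here $\cM^u_\sigma$ is given by (\ref{eq:M}) if $\xi$ has infinitely many holes, and by (\ref{eq:res}) otherwise. For $\theta=\pm\infty$, $\Xi(t)=\xi\pm t$.

{\rm(iii)} Let finite configurations $\xi_n$ tend to $\xi$, which is neither empty nor full. The noncolliding RWs started from $\xi_n$ with drifts $\kappa_n$ converge in law if and only if $\kappa_n-\sum_{u\in\xi_n}\gamma(u)$ has a limit $\theta\in[-\infty,\infty]$. The limit law is $\P_{(\xi,\theta)}$, and different $\theta$ give different laws.
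\end{thm}
\begin{proof}
(i) This follows from Proposition \ref{prop:feller}, the compactness of $\Ee$, and the density of finite states with zero drift.

(ii) The sum in (\ref{eq:K}) is finite. If there are infinitely many holes, approximate $\sigma$ by finite states and apply Lemma \ref{lem:dom} with $k=t$. The kernels converge by dominated convergence, and the laws converge by (i).

Let $H$ be finite and $\kappa\le0$. Define $\sigma_L$ by making further holes at $-2^jL$, $j\ge1$, keeping the drift $\kappa$. Then $\sigma_L\to\sigma$ as $L\to\infty$, and
$$
\Phi^u_{\sigma_L}(z)=\Phi^u_\sigma(z)\prod_{j\ge1}\frac{u+2^jL}{z+2^jL}.
$$
The function $g_t(z-y)\Phi_\sigma^u(z)$ is $e^{\kappa z}$ times a rational function. In $\Re z\ge y$ the last product decays faster than any power. So for $\sigma_L$ we may close the contour in (\ref{eq:M}) to the right. The resulting finite sum of residues tends to (\ref{eq:res}). The case $\kappa>0$ is symmetric.

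(iii) By continuity and compactness it suffices to show that $\theta\mapsto\P_{(\xi,\theta)}$ is injective. Outside $\fF$, the configuration $\xi'$ is random and its law determines $\theta$. By Lemma \ref{lem:frozen}(ii), at most three values of $\theta$ give a state in $\fF$, and they give different deterministic $\xi'$.
\end{proof}

\noindent{\bf Remark 1.} If the sum in (\ref{eq:drift}) converges, the symmetric walks started from $\xi\cap[-L,L]$ converge to the process with $\kappa(\sigma)=0$. We call it the symmetric walk started from $\xi$. Since the drift is conserved, $\Xi(t)$ is then a Markov chain by itself. For $\xi=2a\Z$ this is the infinite system of \cite{Kat}.

\section{Asymptotics of the Correlation Kernel}

Let $T$ be a large even integer. We say that $(\sigma,T)$ is $\delta$-{\it regular} if
$$
\#\{\text{particles with }|u|<T\}+\#\{\text{holes with }T\le|u|<2T\}\ge\delta T .
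$$
Suppose that $T<\widetilde T\le2T$. Each of the $\widetilde T-T$ even sites with $T\le|u|<\widetilde T$ is counted either for $T$ or for $\widetilde T$. Hence, for every state and every $y>0$,
\begin{equation}
\text{the even times in $[y,2y]$ that are not $\delta$-regular lie in an interval of length $4\delta y$.}
\label{eq:rare}
\end{equation}
In the rest of this section $\sigma$ is finite.

\subsection{Factorization}

Put $T'=T-1$, $\varphi(z)=e^{\kappa z}\prod_{u\in\xi}(z-u)$, $G=g_T\varphi$ and $f(\zeta)=(G'/G)(T'\zeta)$. The zeros of $G$ are the particles with $|u|<T$, and its poles are the holes with $|u|\ge T$. Let $A$ be the set of all these points divided by $T'$. Then
\begin{equation}
f(\zeta)=\kappa+\frac1{T'}\lim_{k\to\infty}\sum_{q\in A,\,|q|\le k}\frac{{\rm sgn}(1-q^2)}{\zeta-q}
=m_\sigma(T\zeta)+\artanh\zeta+O(1/T).
\label{eq:f}
\end{equation}
The last estimate follows from Stirling's formula and (\ref{eq:m}). It is uniform in $\sigma$ and locally uniform in $\zeta\in\HH$.

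The next lemma is a form of the Berkson--Porta representation \cite{BP}.

\begin{lem}\label{lem:BP}
There is $\tau\in\overline\HH\setminus A$ such that $\cN(\zeta)=(1-\zeta^2)f(\zeta)/[(\zeta-\tau)(\zeta-\bar\tau)]$ is holomorphic on $\HH$ and
\begin{equation}
-\Im\cN(\zeta)\ge\frac1{T'}\sum_{q\in A}\frac{|1-q^2|}{|q-\tau|^2}\,\frac{\Im\zeta}{|\zeta-q|^2}.
\label{eq:BP}
\end{equation}
\end{lem}
\begin{proof}
Truncate the sum in (\ref{eq:f}) at $k$, and replace $\kappa$ by nonzero numbers $\kappa_k\to\kappa$. Multiplying by $1-\zeta^2$ gives a real rational function $V_k$ with, say, $n$ simple real poles and $n+2$ zeros. Its residues are $|1-q^2|/T'$. If all zeros were real with $V_k'<0$, each of the $n+1$ intervals cut out by the poles would contain at most one of them. So there is a zero $\tau_k$ which either lies in $\HH$, or is real with $V'_k(\tau_k)\ge0$. The function $V_k/[(\zeta-\tau_k)(\zeta-\bar\tau_k)]$ is bounded at infinity and has only simple real poles, with nonnegative residues. Its partial fraction expansion gives the truncated form of (\ref{eq:BP}).

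If $|\tau_k|\to\infty$ along a subsequence, we obtain $\Im[(1-\zeta^2)f(\zeta)]\le0$ on $\HH$. This is false, because $\Im f(i\eta)\to\pi/2$ as $\eta\to\infty$. Let $\tau$ be a limit point of $\tau_k$. Then (\ref{eq:BP}) holds, and it forces $\tau\notin A$.
\end{proof}

We fix one such point $\tau=\tau(\sigma,T)$. The points of $A$ are $2/T'$-separated. So for $\delta$-regular pairs with $T$ large,
\begin{equation}
-\Im\cN(\zeta)\ge\frac{c_\delta\,\Im\zeta}{(1+|\tau|^2)(1+|\zeta|^2)} .
\label{eq:low}
\end{equation}

\begin{lem}\label{lem:tau}
Let $(\sigma_n,T_n)$ be $\delta$-regular with $T_n\to\infty$, and let $\tau\in\HH$. Then $\tau(\sigma_n,T_n)\to\tau$ if and only if $m_{\sigma_n}(T_n\tau)\to-\artanh\tau$.
\end{lem}
\begin{proof}
By (\ref{eq:f}) the second condition means $f_n(\tau)\to0$. Write $\tau_n=\tau(\sigma_n,T_n)$. If $\tau_n\to\tau$, then $f_n(\tau_n)=0$ and $f_n'$ is bounded near $\tau$. Conversely, (\ref{eq:low}) gives $|f_n(\tau)|\ge c|\tau-\tau_n||\tau-\bar\tau_n|/(1+|\tau_n|^2)$.
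\end{proof}

\subsection{Contours}

Put $a=|1+\tau|$, $b=|1-\tau|$, $R=1+|\tau|$, and
$$
Q(\zeta)=-\zeta+\frac{a^2}2\log(1+\zeta)-\frac{b^2}2\log(1-\zeta),\qquad
Q'(\zeta)=\frac{(\zeta-\tau)(\zeta-\bar\tau)}{1-\zeta^2}.
$$
Thus $f=\cN Q'$. With $\Psi_a(r)=r^2-a^2-2a^2\log(r/a)$ and $\Psi_0(r)=r^2$, we have
$$
4\Re[Q(\zeta)-Q(\tau)]=\Psi_b(|1-\zeta|)-\Psi_a(|1+\zeta|).
$$
For $a>0$ let $r_a(\lambda)$ be the solution of $\Psi_a(r)=\lambda^2$ for which $r-a$ has the sign of $\lambda$. Put $r_0(\lambda)=\max(\lambda,0)$. This function is jointly continuous. From $\Psi_a''(r)=2+2a^2/r^2$ and implicit differentiation we get, for $\lambda\ne0$,
\begin{equation}
r_a(\lambda)>a+\frac\lambda{\sqrt2},\qquad|r_a(\lambda)-a|\le|\lambda|,\qquad
\partial_ar_a(\lambda)=\frac{\log(r_a/a)}{\sinh\log(r_a/a)}\in(0,1)\quad(a>0).
\label{eq:r}
\end{equation}

A point of $\overline\HH$ is determined by its distances $(r_1,r_2)$ from $-1$ and $1$. These range over $|r_1-r_2|\le2\le r_1+r_2$, and the point is real exactly when one of the inequalities is an equality. Define two arcs:
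\begin{align*}
\Gamma&:\quad\zeta(\lambda)\ \text{ with distances }(r_a(\lambda),r_b(\lambda)),&&\lambda\ge\lambda_0,\\
\Omega&:\quad\omega(\lambda)\ \text{ with distances }(r_a(\lambda),r_b(-\lambda)),&&\lambda_-\le\lambda\le\lambda_+ .
\end{align*}
Here $\lambda_0\le0$ is fixed by $r_1+r_2=2$, and $\lambda_\pm$ by $r_1-r_2=\pm2$. For $\lambda\ne0$, (\ref{eq:r}) gives $|r_1-r_2|<2$ on $\Gamma$ and $r_1+r_2>2$ on $\Omega$. So the arcs are well defined, and they lie in $\HH$ except for their endpoints and possibly $\tau$. The arc $\Gamma$ runs from a point $x_0\in[-1,1]$ through $\tau$ to $\infty$. The arc $\Omega$ runs from $x_+\ge1$ through $\tau$ to $x_-\le-1$. Both lie in the level set $\Re Q=\Re Q(\tau)$, and they meet only at $\tau$. Moreover $\big||\omega|-|\tau|\big|\le2$ on $\Omega$.

\begin{lem}\label{lem:contour}
{\rm(i)} The function $U(\zeta)=\log|G(T'\zeta)|$ decreases along $\Gamma$ and increases along $\Omega$ as one moves away from $\tau$.

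{\rm(ii)} The length of $\Gamma\cup\Omega$ in any disc of radius $r$ is at most $Cr$. The function $J(\zeta)=\int_\Omega|d\omega|/|\zeta-\omega|$ satisfies $J\le CR^{1/4}$ on $\Gamma\cap\{|\lambda|\ge1\}$, $J\le CR/|\zeta|$ for $|\zeta|\ge2R+2$, and
$$
\int_{\Gamma\cap\{|\lambda|\le\varepsilon\}}J\,|d\zeta|\le CR^{5/4}\varepsilon^{1/4},\qquad0<\varepsilon\le1 .
$$

{\rm(iii)} If $\tau$ stays away from $\pm1$, so do $\Gamma$ and $\Omega$. If $\Re\tau\ge0$, then $\Re\zeta\ge0$ on $\Gamma$.

{\rm(iv)} If $R\le R_0$, $(\sigma,T)$ is $\delta$-regular and $T$ is large, then on $\Gamma\cap\{|\lambda|\ge\varepsilon\}$ we have $e^{U(\zeta)-U(\tau)}\le(2+|\zeta|)^{-cT}$, with $c=c(R_0,\delta,\varepsilon)>0$.
\end{lem}
\begin{proof}
(i) On the level set,
\begin{equation}
dU=T'\Re(\cN\,dQ)=T'|\Im\cN|\,d\Im Q .
\label{eq:dU}
\end{equation}
Since $Q'\ne0$ on $\HH\setminus\{\tau\}$, $\Im Q$ is strictly monotone on each arc issuing from $\tau$. On the unbounded arc $\Re\zeta=O(\log|\zeta|)$, so $\Im Q\to-\infty$. At the real end of a nontrivial bounded arc we have $Q'(x_0)>0$ or $Q'(x_\pm)<0$. Hence $\Im Q$ decreases towards $x_0$ and increases towards $x_\pm$.

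(ii) On a horizontal line in $\HH$, the derivative of $\Re Q$ has at most four zeros. On a vertical half-line other than $i\R_+$ it has at most one. So the level set meets these lines in at most five and two points, respectively. Integrating the numbers of intersections bounds the variations of both coordinates, and hence the length.

Next we show that
\begin{equation}
\dist(\zeta(\lambda),\Omega)\ge\min(|r_a(\lambda)-a|,|r_b(\lambda)-b|)\ge c\min(|\lambda|,1).
\label{eq:dist}
\end{equation}
The first inequality holds because $r_1-a$ and $r_2-b$ have the same sign on $\Gamma$ and opposite signs on $\Omega$. For $\lambda>0$ the second follows from (\ref{eq:r}). Let $\lambda_0\le\lambda<0$ and, by symmetry, $a\ge b$. By (\ref{eq:r}) the minimum is $b-r_b$. If $r_b\ge b/2$, then $\lambda^2\le5(b-r_b)^2$. Otherwise $b-r_b>b/2$, which suffices if $b\ge1$. If $b<1$, then $a\le3$, $r_a\ge1$ and $a-r_a\le2b$, so $\lambda^2\le10(2b)^2$. This proves (\ref{eq:dist}).

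The length bound gives $\int_\Omega|\zeta-\omega|^{-3/4}|d\omega|\le CR^{1/4}$. Therefore $J\le CR^{1/4}\min(|\lambda|,1)^{-1/4}$ on $\Gamma$. The bound for large $|\zeta|$ is immediate. Finally, $\Re\zeta=(r_1^2-r_2^2)/4$ and $(\Im\zeta)^2=r_1^2-(\Re\zeta+1)^2$. So the part $|\lambda|\le\varepsilon$ of $\Gamma$ lies within $CR\sqrt\varepsilon$ of $\tau$, and has length at most $CR\sqrt\varepsilon$. Sum over dyadic ranges of $|\lambda|$.

(iii) For bounded $\tau$, the numbers $\lambda_0,\lambda_\pm$ are bounded, and the first claim follows by continuity. For large $\tau$ it is clear for $\Omega$. The equation $\Psi_a(1+x_0)=\Psi_b(1-x_0)$ reads $a^2\log(1+x_0)-b^2\log(1-x_0)=O(R\log R)$, so $x_0\to0$ as $\tau\to\infty$. Also $|1\pm\zeta|\ge1\pm x_0$ on $\Gamma$. The second claim holds because $a\ge b$ implies $r_a\ge r_b$.

(iv) Consider the piece $\varepsilon/4\le\lambda\le\varepsilon/2$ of $\Gamma$, and the piece $-\varepsilon/2\le\lambda\le-\varepsilon/4$ if $\lambda_0\le-\varepsilon$. By compactness, their lengths, and $\Im\zeta$ and $|Q'|$ on them, are bounded below uniformly in $\tau$. By (\ref{eq:low}) and (\ref{eq:dU}), $U$ drops by at least $cT$ on each piece. For large $|\zeta|$ on $\Gamma$ we have $\Im\zeta\ge|\zeta|/2$ and $|Q'|\ge1/2$, so $U$ decreases at rate at least $cT/|\zeta|$.
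\end{proof}

\subsection{Limits of the kernel}

The relation $\tau=\tanh(-\kappa+i\pi\rho)$ is a bijection between $\tau\in\HH$ and $(\rho,\kappa)\in(0,1/2)\times\R$. We use it throughout.

\begin{prop}\label{prop:asym}
Let $\sigma_n$ be finite, $(\sigma_n,T_n)$ $\delta$-regular, $T_n\to\infty$, and $\tau(\sigma_n,T_n)\to\tau_*\in\overline\HH\cup\{\infty\}$.

{\rm(i)} If $\tau_*\in\HH$ corresponds to $(\rho,\kappa)$, then $\K_{\sigma_n}(T_n+s,x;T_n+t,y)\to\bK_{\rho,\kappa}(s,x;t,y)$.

{\rm(ii)} If $\tau_*\in\R\cup\{\infty\}$, then $\P_{\sigma_n}[1\in\Xi(T_n-1)]$ tends to $0$ when $|\tau_*|<1$, and to $1$ when $|\tau_*|>1$.

{\rm(iii)} If $\tau_*=\pm1$, the probability of a jump from $(T_n-2,0)$ to $(T_n-1,\pm1)$ tends to $0$.
\end{prop}
\begin{proof}
We drop the index $n$. We have $p(s,x|u)=2^{-s}s!/g_{s+2}(u-x)$ and $\Phi^u_\sigma(z)=\varphi(z)/[(z-u)\varphi'(u)]$. Extend $\Gamma$ and $\Omega$ by reflection in $\R$, with $\Gamma$ oriented upwards and $\Omega$ counterclockwise. Assume that $|T'x_0-y|<t$, and that $T'\Omega$ surrounds the particles in $[x-s,x+s]$. In the three cases below, these conditions follow from Lemma \ref{lem:contour}(iii) for large $T$.

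The integrand of (\ref{eq:M}) decays exponentially in $|\Im z|$ when $\Re z=O(\log|z|)$, so we may move its contour to $T'\Gamma$. The residue theorem gives
$$
\sum_{u\in\xi}\frac1{g_{s+2}(u-x)\varphi'(u)(z-u)}=
\oint_{T'\Omega}\frac{dw/2\pi i}{g_{s+2}(w-x)\varphi(w)(z-w)}+\frac{\1(z\text{ inside }T'\Omega)}{g_{s+2}(z-x)\varphi(z)} .
$$
Contact of the contours with $\R$ at $\tau$ is harmless, since $\tau\notin A$. Consequently
\begin{multline}
\K_\sigma(s,x;t,y)+\1(s>t)p(s-t,x|y)\\
=\int_{\bar\tau}^\tau F(\zeta,\zeta)\frac{d\zeta}{2\pi i}
+\int_\Gamma\frac{d\zeta}{2\pi i}\oint_\Omega\frac{d\omega}{2\pi i}\,\frac{F(\zeta,\omega)}{\zeta-\omega}\,\frac{G(T'\zeta)}{G(T'\omega)},
\label{eq:split}
\end{multline}
where the first integral follows $\Gamma$ through $x_0$, and $F$ is the rational function
$$
F(\zeta,\omega)=\frac{2^{t-s-1}s!\,T'}{(t-1)!}\,\frac{g_t(T'\zeta-y)}{g_T(T'\zeta)}\,\frac{g_T(T'\omega)}{g_{s+2}(T'\omega-x)} .
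$$
By Lemma \ref{lem:contour}(i), the ratio of the $G$'s has modulus at most $e^{U(\zeta)-U(\tau)}\le1$. Suppose that $\tau$ is bounded and $|F|\le C(1+|\zeta|)^k$ on the contours. By parts (ii) and (iv) of that lemma, the double integral is $O(\varepsilon^{1/4})+o(1)$ for every $\varepsilon$. So it tends to $0$.

(i) Replace $s,t$ by $T+s,T+t$. The bound on $F$ holds, and
$$
F(\zeta,\zeta)\to2(1+\zeta)^{(t-s-y+x)/2-1}(1-\zeta)^{(t-s+y-x)/2-1}.
$$
The substitution $\zeta=-\tanh(\kappa+i\pi v)$ turns the limit of the first integral into the integral in (\ref{eq:sine}).

(ii) Take $s=t=T-1$ and $x=y=1$. Then
$$
F=\frac2{(1-1/T'+\zeta)(1+1/T'-\omega)} .
$$
The first integral equals $\frac2\pi\Im\artanh(\tau-1/T')$, which has the stated limit. For finite $\tau_*$ the double integral tends to $0$ as above. For $\tau_*=\infty$ we have $|F|\le C/[R(1+|\zeta|)]$, and $|\zeta|\ge R-4$ on $\Gamma\cap\{|\lambda|\le1\}$. Lemma \ref{lem:contour}(ii) then bounds the double integral by $CR^{-3/4}\log R$, which tends to $0$.

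(iii) By reflection assume $\tau_*=1$. Take $(s,x;t,y)=(T-2,0;T-1,1)$. Then $F=2/(1-1/T'+\zeta)$ is bounded on $\Gamma$. By Lemma \ref{lem:finite} the jump probability is $\pi^{-1}\arg(1-1/T'+\tau)+o(1)$, which tends to $0$.
\end{proof}

\section{Relaxation to Equilibrium Dynamics}

Let $\nu_{\sigma,T}$ be the law of $\sigma(T)$ started from $\sigma$, and let $\dist$ metrize weak convergence of laws on $\Ee$. Suppose that $(\sigma_n,T_n)$ are $\delta$-regular, $\theta_n\in\R$ and $T_n\to\infty$. By continuity we can replace $\sigma_n$ by finite states with the same configuration in $[-2T_n,2T_n]$, changing $\nu_{\sigma_n,T_n}$ by $o(1)$ and $m_{\sigma_n}(T_n\,\cdot)$ by $o(1)$ locally uniformly on $\HH$. We make this replacement whenever we use Section 4, and write $\tau_n$ for the resulting points.

\begin{lem}\label{lem:deg}
If $\tau_n$ has no limit point in $\HH$, then every limit point $\nu$ of $\nu_{\sigma_n,T_n}$ is carried by $\fF$.
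\end{lem}
\begin{proof}
Fix $u\in\Ze$. Translate $\sigma_n$ by $-u$, keeping its drift, and replace $T_n$ by $T_n+2$. The new pairs are $\delta/2$-regular. By (\ref{eq:m}) and Lemma \ref{lem:tau}, their points $\tau$ also have no limit point in $\HH$. By Proposition \ref{prop:asym}, along a subsequence one of four events has probability tending to $0$: a particle at $(T_n+1,u+1)$, a hole there, a right jump from $(T_n,u)$, or a left jump from it. Each of them contains $A_u^+$ or $A_u^-$ for the move made at time $T_n$.

Put $\psi_u(\sigma)=\min(\P_\sigma[A_u^+],\P_\sigma[A_u^-])$ if $\xi$ has a hole, and $\psi_u(\sigma)=0$ otherwise. This function is lower semicontinuous, so $\int\psi_u\,d\nu=0$. Since $u$ is arbitrary, Lemma \ref{lem:frozen}(i) completes the proof.
\end{proof}

\subsection{Domains of attraction}

Let $\cA_{\rho,\kappa}$ be the set of states such that $\theta\in\R$, $\xi$ has density $\rho$, and $\kappa(\sigma)=\kappa$.

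\begin{lem}\label{lem:taub}
Let $0\le\rho\le1/2$ and $\theta\in\R$. Then $\sigma\in\cA_{\rho,\kappa}$ if and only if $m_\sigma(y\zeta)\to\kappa-i\pi\rho$ as $y\to\infty$ for one, or equivalently every, $\zeta\in\HH$.
\end{lem}
\begin{proof}
Put $\xi_y=y^{-1}\sum_{u\in\xi}\delta_{u/y}$. Then
\begin{align}
m_\sigma(y\zeta)&=\Re m_\sigma(iy)+\int\Big(\frac1{\zeta-q}+\frac q{1+q^2}\Big)\xi_y(dq),\label{eq:t1}\\
\Re m_\sigma(iy)&=\theta+\sum_{u\in\xi,\,|u|\le y}\gamma(u)+\int\Big(\frac{\1(|q|>1)}q-\frac q{1+q^2}\Big)\xi_y(dq)+O(y^{-2}).\label{eq:t2}
\end{align}
Both integrands are $O(q^{-2})$, and $\xi_y(I)\le|I|/2+1/y$ for intervals $I$. So the integrals converge along with vague convergence of $\xi_y$. Having density $\rho$ means that $\xi_y\to\rho\,dq$, and then the integrals tend to $-i\pi\rho$ and $0$. This proves one direction.

Conversely, suppose that the limit holds at one point. By (\ref{eq:m}), the functions $m_\sigma(y\,\cdot)$ form a normal family. Every limit is constant on a ray, hence on $\HH$. Stieltjes inversion in (\ref{eq:t1}) gives $\xi_y\to\rho\,dq$, and (\ref{eq:t2}) gives $\kappa(\sigma)=\kappa$.
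\end{proof}

Under $\bP_{\rho,\kappa}$, the configuration $\xi=\Xi(0)$ is the sine process on $\Ze$ with kernel $2\sin(\pi\rho(y-x))/[\pi(y-x)]$. Its number of points in an interval has variance at most the mean. By Chebyshev's inequality along squares, the numbers of points in $[0,L]$ and $[-L,0]$ are $\rho L+O(L^{0.9})$ almost surely. By partial summation the sum in (\ref{eq:drift}) converges. Let $\mu_{\rho,\kappa}$ be the law of $(\xi,\theta)$, where $\theta$ is chosen so that $\kappa(\sigma)=\kappa$. It is carried by $\cA_{\rho,\kappa}$, which is disjoint from $\fF$.

\begin{thm}\label{thm:relax}
Let $0<\rho<1/2$ and $\kappa\in\R$. The law $\mu_{\rho,\kappa}$ is stationary for $\sP^2$. For every $\sigma\in\Ee$ the following are equivalent:

{\rm(a)} $\sigma\in\cA_{\rho,\kappa}$;

{\rm(b)} $(\Xi(2n+t))_{t\ge0}$ converges in law to $\bP_{\rho,\kappa}$;

{\rm(c)} $\sigma(2n)$ converges in law to $\mu_{\rho,\kappa}$.
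\end{thm}
\begin{proof}
Assume (a). All large even times are $\rho$-regular. Lemmas \ref{lem:taub} and \ref{lem:tau} and Proposition \ref{prop:asym}(i) give (b).

Next we show that
\begin{equation}
\int\P_\sigma\,\nu(d\sigma)=\bP_{\rho,\kappa}\quad\text{implies}\quad\nu=\mu_{\rho,\kappa}.
\label{eq:uniq}
\end{equation}
The conjugated kernel $e^{-\kappa(y-x)}\bK_{\rho,\kappa}$ tends to $0$ as $|y-x|\to\infty$. So $\bP_{\rho,\kappa}$ is mixing under spatial translations. By Lemma \ref{lem:finite} and Proposition \ref{prop:asym}(i), its right and left jump probabilities are $\pi^{-1}\arg(1+\tau)$ and $-\pi^{-1}\arg(1-\tau)$. They are positive and determine $\tau$. Hence the laws $\bP_{\rho,\kappa}$ are distinct, and a rigid translation has probability $0$ under each of them.

It follows that $\nu$-almost every state has $\theta\in\R$, and so lies in $\cA_{\rho,\kappa(\sigma)}$. Shift time by $2n$ and use (a)$\Rightarrow$(b). We get $\bP_{\rho,\kappa}=\int\bP_{\rho,\kappa(\sigma)}\nu(d\sigma)$. By ergodicity $\kappa(\sigma)=\kappa$ almost surely, which proves (\ref{eq:uniq}).

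By compactness and continuity, (b) implies (c). Since $\cA_{\rho,\kappa}$ is nonempty, it also follows that $\mu_{\rho,\kappa}$ is stationary and generates $\bP_{\rho,\kappa}$.

Assume (c). Then $\theta\in\R$. Along any sequence of $\delta$-regular times, Lemma \ref{lem:deg} and Proposition \ref{prop:asym}(i) force $\tau_n\to\tau=\tanh(-\kappa+i\pi\rho)$. By Lemma \ref{lem:tau}, $m_\sigma(T\tau)\to\kappa-i\pi\rho$ along the $\delta$-regular times. By (\ref{eq:rare}), every large $y$ is within $C\delta y$ of such a time. So (\ref{eq:m}) gives $\limsup_{y\to\infty}|m_\sigma(y\tau)-\kappa+i\pi\rho|\le C\delta$. Let $\delta\to0$ and apply Lemma \ref{lem:taub}.
\end{proof}

For the symmetric walk we can include the extreme densities, and one-time laws suffice. Let $\bP_{0,0}$ and $\bP_{1/2,0}$ denote the empty and the full process.

\begin{thm}\label{thm:sym}
Let $\kappa(\sigma)=0$. Then $\Xi(2n)$ converges in law if and only if $\xi$ has a density $\rho\in[0,1/2]$. In that case $(\Xi(2n+t))_{t\ge0}$ converges in law to $\bP_{\rho,0}$.
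\end{thm}
\begin{proof}
The sums of $\gamma(u)$ over $u\in\xi$ with $y<|u|\le y'$ tend to $0$ as $y\to\infty$. Hence every vague limit of $\xi_y$ is an even measure, and (\ref{eq:t2}) gives $\Re m_\sigma(iy)\to0$.

Take $\delta$-regular times $T_n\to\infty$ along which $\xi_{T_n}$ converges and $\tau_n\to\tau_*$. For $\eta>0$ we have $f_n(i\eta)\to i\ell(\eta)$, where
$$
\ell(\eta)=\arctan\eta+\lim_n\Im m_\sigma(i\eta T_n)
$$
is continuous. Since $\Re[(i\eta-\tau_n)(i\eta-\bar\tau_n)]=|\tau_n|^2-\eta^2$, inequality (\ref{eq:low}) gives
\begin{equation}
\ell(\eta)<0\ \text{ for }\eta<|\tau_*|,\qquad\ell(\eta)>0\ \text{ for }\eta>|\tau_*| .
\label{eq:sign}
\end{equation}
If $0<|\tau_*|<\infty$, then $\ell(|\tau_*|)=0$, and Lemma \ref{lem:tau} gives $\tau_*=i|\tau_*|$. If $\tau_*$ is $0$ or $\infty$, fixed translates of the states have the same $\ell$, hence the same $\tau_*$. Proposition \ref{prop:asym}(ii) then shows that $\Xi(T_n-1)$ tends to the empty or the full configuration. In all cases $\Xi(T_n+\cdot)$ converges to $\bP_{\rho_*,0}$, with $\rho_*=\pi^{-1}\arctan|\tau_*|$.

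If $\xi$ has density $\rho$, all large even times are regular for some $\delta>0$, and $\ell(\eta)=\arctan\eta-\pi\rho$. So $\rho_*=\rho$.

Conversely, if $\Xi(2n)$ converges, then $\rho_*$ takes the same value $\rho$ for all such sequences. As in the previous proof, (\ref{eq:rare}) and (\ref{eq:m}) let us pass from regular times to all $y$. By (\ref{eq:sign}), the limit points of $-\Im m_\sigma(iy)$ are at least $\arctan\eta$ for $\eta<\tan\pi\rho$, and at most $\arctan\eta$ for $\eta>\tan\pi\rho$. They also lie in $[0,\pi/2]$. Thus $m_\sigma(iy)\to-i\pi\rho$, and Lemma \ref{lem:taub} applies.
\end{proof}

\subsection{Stationary measures}

On $\fF_0$ the chain $\sP^2$ shifts $\xi$ by $\pm2$ if $\theta=\pm\infty$, and it fixes the states whose configuration is empty or full. So a law on $\fF_0$ is stationary exactly when its restrictions to $\theta=\infty$ and $\theta=-\infty$ are translation invariant. Let $\cS_0$ be the set consisting of the laws $\mu_{\rho,\kappa}$ and all laws carried by $\fF_0$.

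\begin{thm}\label{thm:stat}
{\rm(i)} A law on $\Ee$ is stationary for $\sP^2$ if and only if it is a mixture of the laws $\mu_{\rho,\kappa}$, $0<\rho<1/2$, $\kappa\in\R$, and a stationary law on $\fF_0$. Each $\mu_{\rho,\kappa}$ is extremal.

{\rm(ii)} We have
$$
\lim_{n\to\infty}\ \sup_{\sigma\in\Ee}\ \frac1n\sum_{k=1}^n\dist(\nu_{\sigma,2k},\cS_0)=0 .
$$
\end{thm}
\begin{proof}
Let $\cS_\delta$ be the set of all limits of $\nu_{\sigma_n,T_n}$ along $\delta$-regular sequences with $T_n\to\infty$. It is closed. By Proposition \ref{prop:asym}(i), (\ref{eq:uniq}) and Lemma \ref{lem:deg}, each of its elements is either some $\mu_{\rho,\kappa}$ or is carried by $\fF$. By compactness, $\dist(\nu_{\sigma,T},\cS_\delta)\to0$ as $T\to\infty$, uniformly over $\delta$-regular pairs.

Let $\pi_n$ be arbitrary laws on $\Ee$. Choose $\sigma$ with law $\pi_n$ and, independently, $k$ uniformly in $\{1,\dots,n\}$. Let $\Lambda_n$ be the distribution of the random law $\nu_{\sigma,2k}$, and let $\Lambda$ be a limit point of $\Lambda_n$. By (\ref{eq:rare}), the pair $(\sigma,2k)$ fails to be $\delta$-regular with probability at most $C\delta+o(1)$. So $\Lambda(\cS_\delta)\ge1-C\delta$ for every $\delta$. Thus $\Lambda$-almost every law is some $\mu_{\rho,\kappa}$ or is carried by $\fF$.

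By the Feller property, the barycenter $\int\nu\,\Lambda(d\nu)$ is stationary. By Lemma \ref{lem:frozen}(ii), a chain started in $\fF\setminus\fF_0$ leaves that set forever, so the barycenter gives it no mass. Hence $\Lambda(\cS_0)=1$.

To prove (ii), take $\pi_n$ concentrated at a state which attains the supremum within $1/n$, and integrate the continuous function $\dist(\cdot,\cS_0)$.

To prove (i), take $\pi_n=\pi$ stationary. The barycenter is then $\pi$. So $\pi$ is a mixture of the $\mu_{\rho,\kappa}$ plus a measure on $\fF_0$, and the latter is stationary as a difference of stationary measures. The converse is clear. Extremality follows because the sets $\cA_{\rho,\kappa}$ are disjoint from each other and from $\fF_0$.
\end{proof}

\noindent{\bf Remark 2.} The time average in (ii) cannot be removed. Start with drift zero and with the even sites of $[-2k,2k]$ as the only holes. By Lemma \ref{lem:frozen}(ii), the state at time $2k$ is $(\Ze\setminus\{0\},0)$. This state is neither frozen nor stationary, so its point mass lies at a positive distance from $\cS_0$.

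\end{document}
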